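\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
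\newcommand{\conv}{\operatorname{conv}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{\large\textbf{King's Conjecture on a common resolution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the toric varieties arising from a given Cox ring have a common stacky resolution whose entire derived category has a tilting bundle made of line bundles. The summands include a copy of the Bondal--Thomsen collection. A toric variety admits a stacky resolution with such a tilting bundle exactly when its fan has convex support.
\end{abstract}

\section{Introduction}

King conjectured that every smooth projective toric variety has a full strong exceptional collection of line bundles \cite{King}. There are counterexamples among surfaces, blowups of projective space, and Fano varieties \cite{HP06,Mic,Efi}. Ballard, Berkesch, Brown, Cranton Heller, Erman, Favero, Ganatra, Hanlon, and Huang \cite{BBB} recovered the conjecture by changing the category. Let $X$ be a semiprojective toric variety with Cox ring $S$, and let $\cX_1,\dots,\cX_r$ be the toric stacks attached to the chambers of its secondary fan. They choose a smooth toric stack $\tX$ with proper birational morphisms $\pi_i\colon\tX\to\cX_i$ and form the \defi{Cox category}
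\[
D_{\Cox}(X)=\langle \pi_1^*D(\cX_1),\dots,\pi_r^*D(\cX_r)\rangle\subseteq D(\tX).
\]
By \cite[Theorem A]{BBB}, this category has a tilting object $\bigoplus_{-d\in\Theta}\cO_{\Cox}(-d)$. Here the \defi{Bondal--Thomsen collection} $\Theta$ is the set of classes of the divisors $\sum_\rho\lfloor\langle x,u_\rho\rangle\rfloor D_\rho$, where the $u_\rho$ are the primitive ray generators and $x$ is a real character.

The Cox category is usually a proper subcategory of $D(\tX)$, however $\tX$ is chosen. We show that, for a suitable $\tX$, there is no need to pass to a subcategory. We also remove the semiprojectivity hypothesis.

A \defi{toric orbifold} is the smooth toric stack of a simplicial stacky fan, and our toric varieties are normal and have no torus factors. We write $G$ for the group that acts on $\Spec S$ through the grading. The $\cX_i$, the category $D_{\Cox}(X)$, and $\Theta$ depend only on the rays of $X$, so they make sense whenever the fan of $X$ has convex support.

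\begin{mainthm}\label{thm:main}
Let $X$ be a toric variety whose fan has convex support. There is a semiprojective toric orbifold $\tX$ with nef anticanonical class, and with proper birational toric morphisms to $X$ and to every $\cX_i$, such that the following hold.
\begin{enumerate}
\item The category $D(\tX)$ has a tilting bundle $\mathcal T$ that is a direct sum of line bundles. If $X$ is complete, these form a full strong exceptional collection.
\item There is a birational toric morphism $\varphi\colon\tX\to[\Spec S/G]$ such that $\varphi^*S(-d)$ is a summand of $\mathcal T$ for every $-d\in\Theta$. The assignment $\cO_{\Cox}(-d)\mapsto\varphi^*S(-d)$ extends to a fully faithful functor $D_{\Cox}(X)\to D(\tX)$.
\end{enumerate}
\end{mainthm}

Thus the tilting object of \cite{BBB} is realized as a summand of a tilting bundle on an actual toric stack. The proof allows $\tX$ to dominate any finite set of toric orbifolds with the same support. The orbifolds that satisfy King's Conjecture are therefore cofinal among the toric resolutions of $X$.

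The remaining hypothesis cannot be weakened.

\begin{prop}\label{prop:converse}
If a toric orbifold has a tilting bundle that is a direct sum of line bundles, then its fan has convex support.
\end{prop}

Nor can $\tX$ be taken to be a variety. Hille and Perling \cite{HP11} proved that a smooth complete toric surface other than $\PP^2$ has a full strong exceptional collection of line bundles only if it arises from a Hirzebruch surface by at most two rounds of blowups at fixed points. Such a surface has at most $16$ rays, so it cannot dominate a toric surface with $17$.

In the complete case, if one does not ask for a common resolution, then no new divisors are needed.

\begin{thm}\label{thm:chamber}
Let $X$ be a complete toric variety. Some $\cX_i$ with the same rays as $X$ has a root stack, taken along its toric divisors, with a full strong exceptional collection of line bundles.
\end{thm}

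We leave two questions open. The functor in Theorem~\ref{thm:main}(2) is not claimed to agree with the inclusion that defines $D_{\Cox}(X)$, and we do not know whether this can be arranged. We also do not know whether the conclusion of Theorem~\ref{thm:chamber} holds for every chamber.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

The main step is to find one toric orbifold with the given support that satisfies King's Conjecture. We use the zonotope $Z=\sum_\rho[0,u_\rho]$. It lies in the space of cocharacters, unlike the zonotope of degrees in \cite{BBB}. The cones over a triangulation of the faces of $Z$ that miss the origin form a fan, whose rays are indexed by certain sets of rays of $X$. An integer-valued set function then defines a line bundle. The classes in $\Theta$ give additive set functions, and we enlarge this collection by taking minima of affine functions whose slopes form a chain.

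For the vanishing of higher cohomology, we compare sublevel sets on $Z$ with sublevel sets on a cube, where they are easy to contract. For generation, we build a complex of line bundles over the diagonal from a staircase approximation to the space of real characters. Finally, crepant star subdivisions preserve tilting bundles made of line bundles. After taking roots of the toric divisors, they suffice to reach a common resolution.

\subsection{Related results}

Kawamata \cite{Kaw06} constructed full exceptional collections on projective toric orbifolds; they need not be strong or consist of line bundles. Borisov and Hua \cite{BH} proved King's Conjecture for Fano toric stacks of dimension two or of Picard number at most two. Their result gives Theorem~\ref{thm:main}(1) for complete surfaces. Tilting bundles on blowups, with summands of higher rank allowed, are constructed in \cite{Blow}. Later work on the Cox category treats its symmetries \cite{EHLZ} and its mirror \cite{HHH}.

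Several ingredients of our proof come from earlier work. Up to additive functions, the minima that we use are rank functions of Schubert matroids. Sanchez \cite{San} used these matroids to construct full strong exceptional collections on permutahedral and stellahedral varieties, building on Derksen and Fink \cite{DF}. His collections are the local model for ours, and Proposition~\ref{prop:resolve} is a version of the expansion of a matroid in Schubert matroids. The use of a generic shift follows \cite{SVdB}. The complex in Lemma~\ref{lem:diagonal} is a piecewise linear variant of the cellular resolutions of the diagonal in \cite{BPS,HHL}.

Lemma~\ref{lem:star} is a form of Kawamata's equivalence for crepant divisorial contractions \cite{Kaw05}; see also the use of stellar moves by Borisov and Orlov \cite{BO}. Refining a fan by subdividing edges goes back to De Concini and Procesi \cite{DP}. The first step in the proof of Theorem~\ref{thm:chamber} is a stacky version of a result of Costa and Mir\'o-Roig on splitting fans \cite{CM}. We prove the versions that we need.

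\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and collects topological lemmas. Section~\ref{sec:zonotope} defines the zonotopal orbifold and its line bundles. Sections~\ref{sec:vanishing} and~\ref{sec:generation} prove vanishing and generation. Section~\ref{sec:proofs} deduces the results stated above.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\Bbbk$. In positive characteristic our stabilizers may be nonreduced; we use only that they are diagonalizable. Let $N$ be a lattice of rank $n\ge1$ with dual $M$. We write $D(-)$ for the bounded derived category of coherent sheaves, and generation always refers to thick subcategories.

\subsection{Line bundles on toric orbifolds}

A toric orbifold $\cX$ is given by a simplicial fan $\Sigma$ whose rays span $N_\RR$, together with a nonzero vector $b_v\in N$ on each ray \cite{BCS}. We also regard $\Sigma$ as a simplicial complex with vertex set $V$, and we embed $M$ in $\ZZ^V$ by $m\mapsto(\langle m,b_v\rangle)_v$. A function $f\in\ZZ^V$ defines a line bundle $\cO(f)=\cO(\sum f(v)D_v)$, whose isomorphism class is determined by $f+M$. On the chart $\cU_\sigma$ of a cone $\sigma$,
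\begin{equation}\label{eq:sections}
H^0(\cU_\sigma,\cO(f))=\Bbbk\langle m\in M\mid f+m\ge0\text{ on }\sigma\rangle .
\end{equation}
The $\cO(f)$ are projective generators on each chart. By the Hilbert Syzygy Theorem, $D(\cX)$ is the homotopy category of bounded complexes of finite sums of the $\cO(f)$, modulo exact complexes.

For functions $f,f'$ on the vertices of a simplicial complex $\Delta$, let $\Delta_{f<f'}$ be the full subcomplex on the vertices where $f<f'$. Applying \cite[Theorem 9.1.3]{CLS} to the quasi-affine toric variety of which $\cX$ is a quotient gives
\begin{equation}\label{eq:ext}
\Ext^p(\cO(f'),\cO(f))=\bigoplus_{m\in M}\widetilde H^{p-1}(\Sigma_{f+m<f'}),
\end{equation}
where $\widetilde H^{-1}(\emptyset)=\Bbbk$. Cohomology of spaces is \v Cech cohomology with coefficients in $\Bbbk$. A space is \defi{acyclic} if it has the cohomology of a point; in particular, it is then nonempty.

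\begin{defn}
A \defi{tilting set} for $\cX$ is a finite union $\cF\subseteq\ZZ^V$ of cosets of $M$ such that $\Sigma_{f<f'}$ is empty or acyclic for all $f,f'\in\cF$, and the $\cO(f)$ with $f\in\cF$ generate $D(\cX)$.
\end{defn}

By \eqref{eq:ext}, a tilting set gives a tilting bundle $\bigoplus_{f\in\cF/M}\cO(f)$. If $\Sigma$ is complete, the existence of a nonzero map partially orders the isomorphism classes of line bundles. Any total order refining it makes the summands a full strong exceptional collection.

\subsection{Topological lemmas}

We use two standard facts. The first is the Vietoris--Begle Theorem: a continuous surjection of compact Hausdorff spaces with acyclic fibers induces an isomorphism on cohomology \cite[Theorem 6.9.15]{Spa}. The second concerns a function $h$ that is affine on each simplex of $\Delta$ and nonzero at every vertex:
\begin{equation}\label{eq:retract}
\{h\le0\}\text{ deformation retracts onto }\Delta_{h<0}.
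\end{equation}

\begin{lemma}\label{lem:duality}
Let $Q$ be a triangulated polytope, and let $Q'$ and $Q''$ be the full subcomplexes on complementary sets of vertices. If $Q''$ is acyclic, then $H^*(Q',Q'\cap\partial Q)=0$.
\end{lemma}

\begin{proof}
Let $Q^\circ$ be the relative interior of $Q$. The manifold with boundary $Q\setminus Q'$ deformation retracts onto $Q''$, so its interior $Q^\circ\setminus Q'$ is acyclic. By Poincar\'e duality, $H_c^*(Q^\circ\setminus Q')\to H_c^*(Q^\circ)$ is an isomorphism. Hence $H^*(Q',Q'\cap\partial Q)=H_c^*(Q'\cap Q^\circ)=0$.
\end{proof}

For a finite set $E$, we identify the subsets of $E$ with the vertices of the cube $\square^E=[0,1]^E$. We always give this cube the triangulation whose simplices are the chains of subsets. A family $W\subseteq2^E$ is \defi{star-shaped at} $J\subseteq E$ if $I\in W$ and $I\cap J\subseteq I'\subseteq I\cup J$ imply $I'\in W$.

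\begin{lemma}\label{lem:chain}
Let $W$ be a nonempty union of families $W_i\subseteq 2^E$, where $W_i$ is star-shaped at $J_i$ and the $J_i$ form a chain. Then the full subcomplex of $\square^E$ on $W$ is contractible.
\end{lemma}

\begin{proof}
Discard the empty $W_i$, and let $J$ be the smallest remaining $J_i$. Then $J\in W$, and $I\cup J\in W$ for every $I\in W$. The subcomplex is the order complex of the poset $W$. The relations $I\subseteq I\cup J\supseteq J$ give a homotopy from its identity map to a constant map.
\end{proof}

The \defi{$j$-increments} of a function $g$ on $2^E$ are the numbers $g(I\cup\{j\})-g(I)$ with $j\notin I$. If they are nonpositive for $j\in J$ and nonnegative for $j\notin J$, then every sublevel set of $g$ is star-shaped at $J$. For $a\in\RR^E$, we write $a(I)=\sum_{j\in I}a_j$.

\section{The zonotopal orbifold}\label{sec:zonotope}

Fix a finite family $(u_j)_{j\in E}$ of nonzero vectors of $N$ that span $N_\RR$, and let $C$ be the cone that they generate. For $x\in M_\RR$, we abbreviate $x_j=\langle x,u_j\rangle$.

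\subsection{Construction of the fan}\label{subsec:fan}

Let $p\colon\square^E\to N_\RR$ be the map $z\mapsto\sum z_ju_j$. Its image is the zonotope $Z=\sum_j[0,u_j]$. Choose $\omega\in\RR^E$ with coordinates that are linearly independent over $\QQ$. For $\xi\in M_\RR$, consider the face
\[
\square(\xi)=\{z\in\square^E\mid z_j=1\text{ if }\xi_j>\omega_j,\text{ and }z_j=0\text{ if }\xi_j<\omega_j\}.
\]
The vectors $u_j$ with $\xi_j=\omega_j$ are linearly independent, so $p$ is injective on $\square(\xi)$. Let $\cC\subseteq\square^E$ be the union of all the $\square(\xi)$.

\begin{lemma}\label{lem:tiling}
The map $p\colon\cC\to Z$ is a homeomorphism. If $B\subseteq\square^E$ is a product of closed intervals, then $\cC\cap B$ is empty or acyclic.
\end{lemma}

\begin{proof}
Let $u\in Z$. By linear programming duality, a point of $p^{-1}(u)$ minimizes $\sum\omega_jz_j$ on $p^{-1}(u)$ exactly when it lies in some $\square(\xi)$, and a single $\square(\xi)$ contains all of the minimizers. Thus $\cC$ meets $p^{-1}(u)$ in exactly one point. Since $\cC$ is compact, the first claim follows.

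Let $\Omega\subseteq M_\RR$ be a closed ball that meets every cell of the hyperplane arrangement $\{\xi_j=\omega_j\}$. Consider the compact set $\{(\xi,z)\in\Omega\times B\mid z\in\square(\xi)\}$. Both of its projections have convex fibers. One image is $\cC\cap B$. The other is cut out of $\Omega$ by inequalities $\xi_j\ge\omega_j$ and $\xi_j\le\omega_j$, so it is convex. Now apply the Vietoris--Begle Theorem.
\end{proof}

Let $s\colon Z\to\cC$ be the inverse of $p$. The parallelepipeds $p(\square(\xi))$, which we call \defi{tiles}, form the regular zonotopal tiling of $Z$ defined by the convex function $\sum\omega_js_j$. The chains in $\cC$ give a triangulation of $Z$ that refines this tiling. We label its vertices $p(I)$ by the subsets $I\in\cC$.

Let $\partial^+Z$ be the union of the faces of $Z$ that do not contain the origin. Every ray of $C$ through the origin meets $\partial^+Z$ exactly once, at the point where it leaves $Z$. Hence the cones over the simplices of $\partial^+Z$ form a simplicial fan $\Sigma$ with support $C$. Let $V\subseteq2^E$ be its vertex set.

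\begin{defn}
For an integer $\ell\ge1$, the \defi{zonotopal orbifold} $\cZ_\ell$ is the toric orbifold with fan $\Sigma$ and vectors $b_I=\ell\,p(I)$ for $I\in V$.
\end{defn}

This orbifold is semiprojective. Indeed, for small $\varepsilon>0$, the values $1+\varepsilon\,\omega(I)-\varepsilon^2|I|^2$ at the points $p(I)$ define a strictly convex function on $\Sigma$. The first term is strictly convex across the walls between facets of $Z$, the second across the walls between tiles in one facet, and the third across the walls inside a tile.

\subsection{The line bundles}\label{subsec:bundles}

For each $j\in E$, choose a strictly increasing sequence $(t_{j,k})_{k\in\ZZ}$ of real numbers with $t_{j,k+\ell}=t_{j,k}+1$. We require that $1$ and the $t_{j,k}$ with $j\in E$ and $-\ell<k\le0$ be linearly independent over $\QQ$. For $x\in M_\RR$, put
\[
A_j(x)=\{k\in\ZZ\mid t_{j,k}\le x_j\le t_{j,k+1}\},\qquad A(x)=\prod_{j\in E}A_j(x)\subseteq\ZZ^E .
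\]
Each $A_j(x)$ consists of one integer or of two consecutive integers. Let $K(x)$ be the set of $j$ for which there are two. The following properties are immediate.
\begin{itemize}
\item[(A1)] The vectors $u_j$ with $j\in K(x)$ are linearly independent.
\item[(A2)] If $x_j<x'_j$, then $\max A_j(x)\le\min A_j(x')$.
\item[(A3)] If $m\in M$, then $A_j(x+m)=A_j(x)+\ell m_j$.
\end{itemize}
We order $A(x)$ coordinatewise.

\begin{defn}
A function $f\colon2^E\to\ZZ$ is \defi{admissible at $x$} if $f(\emptyset)=0$ and its $j$-increments lie in $A_j(x)$ for every $j$. A \defi{chain function at $x$} is a function of the form
\begin{equation}\label{eq:chainfunction}
f(I)=\min_{a\in\gamma}\,\bigl(c_a+a(I)\bigr),
\end{equation}
where $\gamma\subseteq A(x)$ is a nonempty chain and the $c_a$ are integers with minimum $0$. Let $\cF$ be the set of chain functions at all points of $M_\RR$.
\end{defn}

A chain function at $x$ is admissible at $x$, and only finitely many functions are admissible at a given point. By (A3), $\cF$ is a finite union of orbits of $M$, where $m$ acts by adding the function $I\mapsto\ell\langle m,p(I)\rangle$. For a function $f$ on $2^E$, we write $\cO(f)$ for the line bundle $\cO(f|_V)$ on $\cZ_\ell$.

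\begin{thm}\label{thm:zonotope}
The restrictions to $V$ of the functions in $\cF$ form a tilting set for $\cZ_\ell$. For $f,f'\in\cF$, the complex $\Sigma_{f<f'}$ is empty if and only if $f\ge f'$ on all of $2^E$.
\end{thm}

The proof occupies the next two sections.

\subsection{Examples}

\begin{example}
For the three rays of $\PP^2$, the zonotope is a hexagon, and $\cZ_1$ is the blowup of $\PP^2$ at its three fixed points. Take each $t_{j,0}$ to be slightly negative. The additive chain functions give $\cO(-2H)$, $\cO(-H)$, and $\cO$, the pullback of $\Theta$. At the point with $x_1=t_{1,0}$ and $x_2=t_{2,0}$, there is one more chain function, namely $\min(0,\,1-|I\cap\{1,2\}|)$. It gives the ideal sheaf of an exceptional curve. Altogether we obtain the familiar collection
\[
\cO(-2H),\ \cO(-H),\ \cO(-E_1),\ \cO(-E_2),\ \cO(-E_3),\ \cO .
\]
\end{example}

\begin{example}
For the Atiyah flop, $C$ is the cone over a square, and $Z$ is a rhombic dodecahedron with a vertex of degree four at the origin. Eight facets miss the origin, and each is divided into two triangles. The fan $\Sigma$ has $13$ rays and $16$ maximal cones.
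\end{example}

\section{Vanishing}\label{sec:vanishing}

Let $Q$ be a face of $Z$ that contains the origin, possibly $Z$ itself. Choose $\nu\in M_\RR$ whose maximum on $Z$ is attained exactly on $Q$. This maximum is $0$, so $\nu_j\le0$ for all $j$. Setting $T=\{j\mid\nu_j=0\}$, we have $s(Q)=\cC\cap\square^T$, where $\square^T$ is the face of $\square^E$ on which the coordinates outside $T$ vanish.

\begin{lemma}\label{lem:compare}
Let $f,f'\in\cF$ and $c\in\ZZ$, and put $g=f-f'+c$. Then $Q_{g<0}$ is empty if $g\ge0$ on $2^T$, and it is acyclic otherwise.
\end{lemma}

\begin{proof}
Let $f$ and $f'$ be chain functions at $x$ and $x'$. We first prove the statement with $\square^T$ in place of $Q$. Write $f$ as in \eqref{eq:chainfunction}. Then $\{I\subseteq T\mid g(I)<0\}$ is the union, over $a\in\gamma$, of the families
\[
W_a=\{I\subseteq T\mid c+c_a+a(I)-f'(I)<0\}.
\]
Let $J_a=\{j\in T\mid a_j\le\min A_j(x')\}$. For $j\in T\setminus J_a$ we have $a_j\ge\max A_j(x')$. So the $j$-increments of $a-f'$ are nonpositive for $j\in J_a$ and nonnegative for $j\in T\setminus J_a$. Thus $W_a$ is star-shaped at $J_a$. The $J_a$ form a chain because $\gamma$ does. By Lemma~\ref{lem:chain}, $(\square^T)_{g<0}$ is empty or contractible.

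It remains to show that $Q_{g<0}$ and $(\square^T)_{g<0}$ have the same cohomology. Extend $g$ affinely over the simplices of $\square^T$, and let $L=\{z\in\square^T\mid g(z)\le-\frac12\}$. By \eqref{eq:retract}, it suffices to compare $L\cap\cC$ with $L$.

Put $y=x'-x$ and $K=\{j\in T\cap K(x)\mid y_j=0\}$. For $z,w\in\square^T$, write $w\preceq z$ if
\[
y_j(z_j-w_j)\ge0\ \text{ for all }j\in T,\qquad z_j=w_j\ \text{ for all }j\in K.
\]
On each maximal simplex, the $j$th partial derivative of $g$ is a $j$-increment. By (A2), it is nonpositive if $y_j>0$ and nonnegative if $y_j<0$. It vanishes if $y_j=0$ and $j\notin K$. Therefore $w\preceq z$ implies $g(z)\le g(w)$.

Consider the compact set
\[
P=\{(w,z)\in L\times(L\cap\cC)\mid w\preceq z\}.
\]
Its fiber over $z\in L\cap\cC$ contains $z$, together with the segment from any of its points to $z$, so it is contractible. Its fiber over $w\in L$ is $\cC\cap B$, where $B=\{z\in\square^T\mid w\preceq z\}$ is a product of closed intervals.

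We claim that $\cC\cap B$ is nonempty. By (A1), there is $\xi^0\in M_\RR$ with $\xi^0_j=\omega_j$ for all $j\in K$. Let $\xi=\xi^0+\lambda y+\lambda^2\nu$ with $\lambda\gg0$. On $\square(\xi)$ the coordinates outside $T$ vanish. For $j\in T$, the coordinate $z_j$ equals $1$ if $y_j>0$, equals $0$ if $y_j<0$, and is free if $j\in K$. Hence $\square(\xi)$ meets $B$, proving the claim.

By Lemma~\ref{lem:tiling}, $\cC\cap B$ is acyclic. The Vietoris--Begle Theorem now gives $H^*(L)\cong H^*(P)\cong H^*(L\cap\cC)$.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $f,f'\in\cF$. Then $\Sigma_{f<f'}$ is empty if $f\ge f'$ on $2^E$, and it is acyclic otherwise.
\end{prop}

\begin{proof}
Let $Q$ be a face of $Z$ containing the origin. The function $f'-f-1$ is negative at $\emptyset$, so Lemma~\ref{lem:compare} shows that the full subcomplex of $Q$ on the vertices with $f\ge f'$ is acyclic. By Lemma~\ref{lem:duality},
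\[
H^*\bigl(Q_{f<f'},(\partial Q)_{f<f'}\bigr)=0.
\]
The polytope $Z$ is obtained from $\partial^+Z$ by attaching these faces along their boundaries, in order of increasing dimension. By excision, $Z_{f<f'}$ has the same cohomology as $(\partial^+Z)_{f<f'}=\Sigma_{f<f'}$. Now apply Lemma~\ref{lem:compare} with $Q=Z$ and $c=0$.
\end{proof}

\section{Generating $D(\cZ_\ell)$}\label{sec:generation}

We first show that the admissible functions generate, and then resolve them by chain functions.

\subsection{A criterion for generation}

\begin{lemma}\label{lem:diagonal}
Let $\cX$ be a toric orbifold whose maximal cones have dimension $n$. Let $F\colon M_\RR\to\RR^V$ be a continuous piecewise affine map with $F(x+m)=F(x)+m$ for $m\in M$. Suppose that, for every maximal cone $\sigma$, every fiber of the projection $F_\sigma\colon M_\RR\to\RR^\sigma$ is acyclic. Then the line bundles $\cO(\lfloor F(x)\rfloor)$ generate $D(\cX)$.
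\end{lemma}

\begin{proof}
Choose an $M$-invariant decomposition of $M_\RR$ into polytopes, finite modulo $M$, such that $\lfloor F\rfloor$ and $\lceil F\rceil$ are constant on each open cell $e$. On passing from $e$ to a face, $\lfloor F\rfloor$ can only increase and $\lceil F\rceil$ can only decrease. The cellular boundary maps, multiplied by the resulting inclusions of line bundles, define a bounded complex $\mathcal K$ on $\cX\times\cX$ with terms
\[
\mathcal K_i=\bigoplus_{\substack{e\bmod M\\ \dim e=i}}\cO(\lfloor F(e)\rfloor)\boxtimes\cO(-\lceil F(e)\rceil).
\]
Here the terms for $e$ and $e+m$ are identified by means of the character $m$ on the first factor and $-m$ on the second. The inclusions $\cO(\lfloor F(e)\rfloor-\lceil F(e)\rceil)\subseteq\cO$ at the vertices give an augmentation $\epsilon\colon\mathcal K\to\Delta_*\cO$, where $\Delta$ is the diagonal.

Twist by $\cO(-h)\boxtimes\cO(h')$ with $h,h'\in\ZZ^V$, and take sections on $\cU_\sigma\times\cU_\sigma$ for a maximal cone $\sigma$. By \eqref{eq:sections}, $\mathcal K$ becomes the direct sum over $m\in M$ of the cellular chain complexes of the sets
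\[
\{x\in M_\RR\mid h\le F(x)\le h'+m\text{ on }\sigma\},
\]
and $\Delta_*\cO$ becomes $\Bbbk\langle m\mid h\le h'+m\text{ on }\sigma\rangle$. The map $F_\sigma$ is proper, since it lies at bounded distance from a linear isomorphism. By the Vietoris--Begle Theorem, the displayed set is acyclic if $h\le h'+m$ on $\sigma$. Otherwise it is empty. Hence $\epsilon$ is a quasi-isomorphism on each $\cU_\sigma\times\cU_\sigma$.

These open sets cover the diagonal, so $\Delta_*\cO$ and the cone of $\epsilon$ have disjoint supports. The map between them is therefore zero, and $\Delta_*\cO$ is a direct summand of $\mathcal K$. Applying the associated integral transforms, we see that each $\mathcal E\in D(\cX)$ is a summand of a finite iterated extension of shifts of the objects
\[
\cO(\lfloor F(e)\rfloor)\otimes_\Bbbk R\Gamma\bigl(\cX,\mathcal E\otimes\cO(-\lceil F(e)\rceil)\bigr).
\]
Thus $\mathcal E$ lies in the localizing subcategory generated by the $\cO(\lfloor F(e)\rfloor)$. Since $\mathcal E$ and these line bundles are compact, $\mathcal E$ lies in the thick subcategory that they generate \cite[Lemma 2.2]{Nee}.
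\end{proof}

\begin{prop}\label{prop:admissible}
The line bundles $\cO(f)$, with $f$ admissible at some point, generate $D(\cZ_\ell)$.
\end{prop}

\begin{proof}
For small $\eta>0$, let $\psi_j\colon\RR\to\RR$ be the continuous function that equals $k$ on $[t_{j,k}+\eta,\,t_{j,k+1}-\eta]$ and is affine on the intervals in between. It is nondecreasing, and $\psi_j(t+1)=\psi_j(t)+\ell$. For $I\subseteq E$, set
\[
F_I(x)=\sum_{j\in I}\psi_j(x_j).
\]
Given $\bar x\in M_\RR$, we have $\psi_j(x_j)\in\conv A_j(\bar x)$ for all $j$, provided that $x$ is near $\bar x$ and $\eta$ is small. Since $M_\RR/M$ is compact, we can fix $\eta$ so that every $x$ has this property for some $\bar x$. The function $I\mapsto\lfloor F_I(x)\rfloor$ is then admissible at $\bar x$.

It remains to check the hypothesis of Lemma~\ref{lem:diagonal} for $F=(F_I)_{I\in V}$. A maximal cone $\sigma$ is a chain
\[
I\subset I\cup\{k_1\}\subset\dots\subset I\cup\{k_1,\dots,k_{n-1}\}
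\]
whose image lies in a facet of $Z$ that misses the origin. Let $\nu$ be an outer normal of that facet. The vectors $u_{k_i}$ form a basis of $\nu^\perp$. Since $p(I)$ maximizes $\nu$ on $Z$ and the maximum is positive, we have $\nu_j\ge0$ for all $j\in I$, with at least one strict inequality.

Prescribing $F_\sigma(x)$ amounts to prescribing $F_I(x)$ and all of the $\psi_{k_i}(x_{k_i})$. The latter conditions confine $(x_{k_1},\dots,x_{k_{n-1}})$ to a nonempty compact box. Over each point of this box lies a line parallel to $\nu$. Along it, $F_I$ is continuous, monotone, and unbounded in both directions, so each level set is a nonempty compact interval. Thus every fiber of the proper map $F_\sigma$ surjects onto a box with intervals as fibers, and so it is acyclic.
\end{proof}

\subsection{Resolving by chain functions}

\begin{prop}\label{prop:resolve}
If $f$ is admissible at $x$, then $\cO(f)$ lies in the subcategory generated by the line bundles of the chain functions at $x$.
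\end{prop}

\begin{proof}
For $a\in A(x)$, put
\[
c_a=\max_{I'\subseteq E}\bigl(f(I')-a(I')\bigr)\ge0,\qquad f_a(I)=c_a+a(I),
\]
so that $f\le f_a$. For $I\subseteq E$, let $a^I\in A(x)$ have $j$th coordinate $\min A_j(x)$ if $j\in I$ and $\max A_j(x)$ otherwise. Since $f$ is admissible, $f-a^I$ attains its maximum at $I$. Hence $f=\min_af_a$, and $c_a=0$ for the largest element $a=a^\emptyset$.

Let $Q=\conv A(x)$. This is a cube of dimension $k=|K(x)|$, triangulated by the chains $\gamma$ in $A(x)$. Put $f_\gamma=\min_{a\in\gamma}f_a$. A simplex $\gamma$ that does not lie in $\partial Q$ contains $a^\emptyset$, so $f_\gamma$ is then a chain function. If $\gamma'\subseteq\gamma$, then $f\le f_\gamma\le f_{\gamma'}$. The relative chain complex of $(Q,\partial Q)$ and its fundamental class therefore give a complex
\[
0\to\cO(f)\to\bigoplus_{\substack{\gamma\not\subseteq\partial Q\\ \dim\gamma=k}}\cO(f_\gamma)\to\bigoplus_{\substack{\gamma\not\subseteq\partial Q\\ \dim\gamma=k-1}}\cO(f_\gamma)\to\cdots\to0 .
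\]
We show that it is exact.

Twist by $\cO(-h)$ and take sections of weight $0$ on a chart $\cU_\sigma$. As $h\in\ZZ^V$ is arbitrary, this covers all weights. Let
\[
W=\bigcup_{I\in\sigma}\{a\in A(x)\mid f_a(I)<h(I)\},
\]
and let $Q'$ be the full subcomplex of $Q$ on the complement of $W$. The terms after $\cO(f)$ become the relative chain complex of $(Q',Q'\cap\partial Q)$. The term $\cO(f)$ becomes $\Bbbk$ if $W$ is empty, and $0$ otherwise. If $W$ is empty, then $Q'=Q$ and exactness is clear.

Suppose that $W$ is nonempty. The formula $f_a(I)=\max_{I'}\bigl(f(I')+a(I)-a(I')\bigr)$ shows that $f_a(I)$ is nondecreasing in $a_j$ for $j\in I$ and nonincreasing in $a_j$ for $j\notin I$. So the part of $W$ indexed by $I$ is star-shaped at the vertex $a^I$ of $Q$. These vertices form a chain because $\sigma$ is a chain. By Lemma~\ref{lem:chain}, the full subcomplex on $W$ is contractible. Lemma~\ref{lem:duality} now gives exactness.
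\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zonotope}]
Combine Propositions~\ref{prop:vanishing}, \ref{prop:admissible}, and~\ref{prop:resolve}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Crepant star subdivisions}

Let $\cX$ be any toric orbifold, with fan $\Sigma$. Let $\tau$ be a cone of dimension at least two, and suppose that
\[
b_w=\sum_{v\in\tau}\alpha_vb_v\in N,\qquad\alpha_v>0,\qquad\sum_{v\in\tau}\alpha_v=1 .
\]
Let $\cX^+$ be the toric orbifold whose fan $\Sigma^+$ is the star subdivision of $\Sigma$ with new vector $b_w$. Extend each $f\in\ZZ^V$ to a function $f^+$ on $V\cup\{w\}$ by
\[
f^+(w)=\Bigl\lfloor\sum_{v\in\tau}\alpha_vf(v)\Bigr\rfloor .
\]
This operation preserves order and commutes with translation by $M$.

\begin{lemma}\label{lem:star}
For all $f,g\in\ZZ^V$, the complexes $\Sigma_{f<g}$ and $\Sigma^+_{f^+<g^+}$ are homotopy equivalent. If $\cF$ is a tilting set for $\cX$, then $\{f^+\mid f\in\cF\}$ is a tilting set for $\cX^+$.
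\end{lemma}

\begin{proof}
If $f\ge g$ on $\tau$, then $f^+(w)\ge g^+(w)$. If $f<g$ on $\tau$, then $f^+(w)<g^+(w)$, because $\sum\alpha_v=1$. We can therefore choose a function $h$, affine on the simplices of $\Sigma$, that is negative at the vertices of $\Sigma^+$ where $f^+<g^+$ and positive at the others. Indeed, when both signs occur on $\tau$, rescaling the values of $h$ there produces either sign at $w$. By \eqref{eq:retract}, both complexes are deformation retracts of $\{h\le0\}$.

It remains to prove generation. By \eqref{eq:sections}, the rule $\cO(f)\mapsto\cO(f^+)$ defines an additive functor on sums of line bundles. If a cone $\sigma^+$ of $\Sigma^+$ lies in a cone $\sigma$ of $\Sigma$, then $f^+|_{\sigma^+}$ depends only on $f|_\sigma$. So the same rule defines a compatible additive functor from sums of line bundles on $\cU_\sigma$ to those on $\cU_{\sigma^+}$. A bounded exact complex of such sums is contractible on $\cU_\sigma$, and hence its image is exact on $\cU_{\sigma^+}$. We obtain an exact functor $D(\cX)\to D(\cX^+)$. Consequently, the $\cO(f^+)$ with $f\in\cF$ generate the $\cO(f^+)$ for all $f\in\ZZ^V$.

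The functions $f^+$ are exactly the integer-valued functions $g$ on $V\cup\{w\}$ for which
\[
\lambda(g)=\sum_{v\in\tau}\alpha_vg(v)-g(w)
\]
lies in $[0,1)$. Since $\tau$ is not a cone of $\Sigma^+$, the Koszul complex on its variables is exact. In any twist of that complex, the values of $\lambda$ at the two end terms differ by $1$, and all other values lie strictly between them. The image of $\lambda$ is discrete, so induction shows that the $\cO(f^+)$ generate every line bundle on $\cX^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Section~\ref{subsec:fan} to the primitive ray generators $(u_j)_{j\in E}$ of $X$. The fans of $X$ and of the $\cX_i$ all have support $C$.

\emph{The fan of $\tX$.} Choose finitely many $m\in M$ such that the hyperplanes $m^\perp$ include the spans of all facets of maximal cones of these fans. Take one such $m$. If an edge of the triangulation of $\partial^+Z$ has endpoints at which $m$ has strictly opposite signs, perform a star subdivision at the zero of $m$ on that edge. All new edges contain the new vertex, so the number of such edges drops. After finitely many steps, each simplex lies in one of the two closed half-spaces bounded by $m^\perp$. This property survives further subdivision.

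Doing this for each $m$ in turn, we obtain a triangulation of $\partial^+Z$ with rational vertices. Its fan refines the fans of $X$ and of all the $\cX_i$.

\emph{The stack structure.} Choose $\ell\ge1$ so divisible that, for every vertex $v\in\partial^+Z$ of the final triangulation,
\begin{itemize}
\item $\ell\,s(v)\in\ZZ^E$, so that $\ell v\in N$; and
\item for each $i$, the vector $\ell v$ is an integer combination of the ray generators of a cone of $\cX_i$ that contains it.
\end{itemize}
Let $\tX$ be the toric orbifold with this fan and with $b_v=\ell v$. It has toric morphisms to $X$ and, by \cite[Remark 4.5]{BCS}, to each $\cX_i$. They come from refinements of fans, so they are proper and birational.

The orbifold $\tX$ arises from $\cZ_\ell$ by a sequence of subdivisions as in Lemma~\ref{lem:star}. It is semiprojective, since $\cZ_\ell$ is and star subdivisions are projective. All of the $b_v$ lie on the convex hypersurface $\ell\,\partial^+Z$, so the anticanonical class is nef.

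\emph{The tilting bundle.} For each $-d\in\Theta$, choose $x\in M_\RR$ such that $a=(\lfloor x_j\rfloor)_j$ represents $-d$. Choose $\delta>0$ so that all fractional parts of the $x_j$, for these finitely many points, are less than $1-\delta$. In Section~\ref{subsec:bundles}, take the $t_{j,k}$ with $-\ell<k\le0$ in the interval $(-\delta,0)$. Theorem~\ref{thm:zonotope} and Lemma~\ref{lem:star} give a tilting set for $\tX$. This proves (1).

\emph{The Bondal--Thomsen collection.} The vectors $\ell\,s(v)\in\ZZ_{\ge0}^E$ satisfy $\sum_j\ell s_j(v)u_j=b_v$. They therefore define a toric morphism $\varphi\colon\tX\to[\Spec S/G]$ that is the identity on the torus. For $a\in\ZZ^E$ with class $[a]$, the line bundle $\varphi^*S([a])$ is given by the function
\begin{equation}\label{eq:pullback}
v\longmapsto\ell\sum_{j\in E}a_js_j(v).
\end{equation}
Let $x$ and $a$ be as chosen above for some $-d\in\Theta$. Then
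\[
t_{j,\ell a_j}<a_j\le x_j<a_j+1-\delta<t_{j,\ell a_j+1},
\]
so $\ell a\in A(x)$. Hence $I\mapsto\ell a(I)$ is a chain function, and it agrees with \eqref{eq:pullback} on the vertices of $\Sigma$. The function \eqref{eq:pullback} is affine on the original simplices and integral at every new vertex. Thus no rounding occurs when we apply Lemma~\ref{lem:star}, and $\varphi^*S(-d)$ is a summand of $\mathcal T$.

Let $a$ and $a'$ represent $-d$ and $-d'$ in $\Theta$. By \eqref{eq:ext}, Theorem~\ref{thm:zonotope}, and Lemma~\ref{lem:star}, the space $\Ext^*(\varphi^*S(-d'),\varphi^*S(-d))$ lies in degree zero. It has as a basis the $m\in M$ with $a_j+m_j\ge a'_j$ for all $j\in E$. These are exactly the pullbacks of the monomials in $S_{d'-d}$. So $\varphi^*$ is fully faithful on the homotopy category $K_\Theta(S)$ of bounded complexes of finite sums of the $S(-d)$ with $-d\in\Theta$. By \cite[Corollary 5.4]{BBB}, the rule $S(-d)\mapsto\cO_{\Cox}(-d)$ gives an equivalence $K_\Theta(S)\simeq D_{\Cox}(X)$. This proves (2).\qed

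\subsection{Necessity of convexity}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $\cX$ be the orbifold, let $C$ be the cone generated by its rays, and let $R=H^0(\cX,\cO)=\Bbbk[C^\vee\cap M]$. The homomorphisms between two line bundles are spanned by the lattice points of a rational polyhedron that is empty or has recession cone $C^\vee$. They therefore form a finite $R$-module. The existence of the tilting bundle then implies that $\Ext^*(\mathcal E,\mathcal E')$ is finite over $R$ for all $\mathcal E,\mathcal E'\in D(\cX)$.

Apply this to $\cO$ and the structure sheaf of the orbit closure of a cone $\sigma$. The global functions on this orbit closure are spanned by the $m\in\sigma^\perp\cap M$ that are nonnegative on every cone containing $\sigma$. They form a finite extension of $\Bbbk[\sigma^\perp\cap C^\vee\cap M]$, so every such $m$ lies in $C^\vee$.

If $\sigma$ is maximal, this gives $\sigma^\perp\subseteq C^\vee$, and hence $\dim\sigma=n$. If $\sigma$ has codimension one and lies in only one maximal cone, it shows that $\sigma\subseteq\partial C$. Now join an interior point of a maximal cone to a general interior point of $C$. The segment avoids $\partial C$ and all cones of codimension at least two, so it never leaves the support of the fan. The support is closed, and hence equals $C$.
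\end{proof}

\subsection{A single chamber}

\begin{proof}[Proof of Theorem~\ref{thm:chamber}]
The ray generators of $X$ positively span $N_\RR$. Starting from $L_0=0$, choose inductively a set $B_i$ of ray generators whose images in $N_\RR/L_{i-1}$ are nonzero and form a minimal positively dependent family. Put $L_i=L_{i-1}+\operatorname{span}B_i$, and stop when $L_k=N_\RR$. Then $\dim L_i/L_{i-1}=|B_i|-1$, and $B_1\cup\dots\cup B_i$ positively spans $L_i$.

Let $\Sigma_0$ consist of the cones on the subsets of $B_1\cup\dots\cup B_k$ that contain no $B_i$. Every vector is uniquely a nonnegative combination supported on such a subset, as one sees by solving for the coefficients on $B_k$ first and then descending. So $\Sigma_0$ is a complete simplicial fan. It is projective: a function with value $c_i$ on $B_i$ is strictly convex if $0<c_1\ll\dots\ll c_k$.

Fix $\ell\ge1$, and give $\Sigma_0$ the vectors $b_v=\ell u_v$. For each $i$, choose a rational relation $\sum_v\lambda_{i,v}b_v=0$ whose coefficients are positive with sum $1$ on $B_i$, nonpositive on the earlier sets, and zero on the later sets. These form a basis of the space of relations. Write $\lambda_i(f)=\sum_v\lambda_{i,v}f(v)$. We claim that
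\[
\cF_0=\{f\mid 0\le\lambda_i(f)<1\text{ for all }i\}
\]
is a tilting set. It is a finite union of cosets of $M$.

The complex $\Sigma_0$ is the join of the boundaries of the simplices $B_i$. Hence a full subcomplex is contractible unless its vertex set is a union of some of the $B_i$. Suppose that $f,f'\in\cF_0$ and that $\{f<f'\}$ is a nonempty such union, with first member $B_i$. Then $f-f'\le-1$ on $B_i$ and $f-f'\ge0$ on the earlier sets. This gives $\lambda_i(f-f')\le-1$, a contradiction.

For generation, use the Koszul complex on $B_i$ as in the proof of Lemma~\ref{lem:star}. It moves $\lambda_i$ into $[0,1)$ without changing $\lambda_1,\dots,\lambda_{i-1}$. Doing this for $i=1,\dots,k$ proves the claim.

Finally, subdivide $\Sigma_0$ successively at the remaining rays of $X$. Place each new vertex where its ray meets the union of the simplices $\conv\{u_v\mid v\in\sigma\}$, for $\sigma\in\Sigma_0$. These points are rational and do not depend on $\ell$, so we may choose $\ell$ to clear their denominators. By Lemma~\ref{lem:star}, the resulting toric orbifold has a tilting set. Its fan is simplicial and projective and has exactly the rays of $X$, so it is the fan of some $\cX_i$. Its vectors are positive integer multiples of the primitive generators. It is therefore a root stack of $\cX_i$ along the toric divisors.
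\end{proof}

\end{document}
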